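\documentclass{amsart}
\usepackage{amssymb}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Rn}{\R^n}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Elliptic systems in convex domains]{Failure of global second order regularity for elliptic systems in convex domains, and the sharp exponent in simple polytopes}
\author{Claude}
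\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the classical $W^{2,2}$-estimate in convex domains does not extend to symmetric, positive definite systems with constant coefficients: it fails in every convex polytope of dimension $n\geq3$. In simple polytopes, such as the cube, the best regularity shared by all these systems is exactly $W^{1+\frac{n}{2(n-1)},2}$. The proof rests on a fractional inequality of Cordes type and on a converse to it.
\end{abstract}
\maketitle

\section{Introduction}

Fix a bounded convex domain $\Om\subset\Rn$, an integer $N\geq1$ and a symmetric, positive definite linear map $A$ of $\R^{N\times n}$. Given $f\in L^2(\Om;\R^N)$, the energy
$$\int_\Om\Big(\frac12\la ADv,Dv\ra-\la f,v\ra\Big)dx$$
has exactly one minimizer $u$ in $W^{1,2}_0(\Om;\R^N)$. It is the weak solution of
\begin{equation}\label{eq:system}
\begin{cases}
Lu:=-\diverg(ADu)=f&\text{in }\Om,\\
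u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}

If $N=1$, then $u\in W^{2,2}(\Om)$. This goes back to Kadlec \cite{Kad}; see also \cite[Chapter 3]{Gri}. The integration by parts behind it has been adapted to the $p$-Laplace system by Cianchi and Maz'ya \cite{CM}, to $p$-harmonic functions with general boundary values by Haarala and Sarsa \cite{HS}, and to Neumann problems for the Stokes system by Tolksdorf \cite{Tol} and by Geng and Shen \cite{GS}.

Less is known for general systems. In a polytope, regularity is governed by the homogeneous solutions in the tangent cones \cite{Kon}. Their study gives $W^{2,2}$-regularity in convex polygons, see \cite[Chapter 8]{KMR}. In convex polyhedra of $\R^3$ it does so for the isotropic Lam\'e and Stokes systems, see \cite{Dau,KMR,MR}. For arbitrary $A$ and $n\geq3$, the best bound at a vertex known to us is that of Kozlov and Maz'ya \cite{KM}. It corresponds to $W^{3/2,2}$ and holds in all Lipschitz graph cones, convex or not. To our knowledge it has remained open whether Kadlec's theorem holds for \eqref{eq:system}, even when $\Om$ is a cube.

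We answer this question in the negative. We also find the exact replacement for Kadlec's theorem in \emph{simple} polytopes, that is, those in which exactly $n$ facets meet at each vertex. Put
$$s_n:=\frac{n}{2(n-1)}=\frac12+\frac1{2(n-1)}.$$

\begin{theorem}\label{thm:main}
Let $n\geq3$ and let $\Om\subset\Rn$ be a bounded, open, convex polytope.
\begin{enumerate}
\item[(i)] For every $s>s_n$ there exist $N$, $A$ and $f\in C_0^\infty(\Om;\R^N)$ such that the solution of \eqref{eq:system} does not belong to $W^{1+s,2}(\Om;\R^N)$.
\item[(ii)] If $\Om$ is simple, then for all $N$ and $A$ there exist $s>s_n$ and $C>0$ such that
$$\|u\|_{W^{1+s,2}(\Om)}\leq C\|f\|_{L^2(\Om)}\quad\text{for all }f\in L^2(\Om;\R^N).$$
\end{enumerate}
\end{theorem}

Thus in a cube or a tetrahedron of $\R^3$ the optimal space is $W^{7/4,2}$. The examples also behave badly pointwise.

\begin{corollary}\label{cor:main}
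In every bounded convex polytope $\Om\subset\Rn$, $n\geq3$, there is a problem \eqref{eq:system} with $f\in C_0^\infty$ and $u\notin W^{2,2}(\Om)$. If $n=3$ and $\beta>\frac14$, it can be chosen so that $u\notin C^{0,\beta}(\overline\Om)$. If $n\geq4$, it can be chosen so that $u$ is unbounded.
\end{corollary}

The number $N$ comes from a compactness argument and we have no bound for it. In particular, we do not decide the case of anisotropic elasticity with $N=n=3$. Nor do we know whether (ii) holds in polytopes that are not simple.

Our argument resembles that of \cite{HS} in comparing the operator of the equation with an auxiliary operator which one is free to choose. There, a Cordes condition \cite{Cor} of one operator relative to the other gives coercivity, and a divergence structure moves the remainder to the boundary. For \eqref{eq:system} we look for a scalar operator $M$ that commutes with derivatives and makes $\int\la Lu,Mu\ra\,dx$ coercive. The choice $M=-\Delta$ works under an additional condition on $A$, as we show in Section \ref{sec:identity}.

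To treat every $A$, we lower the order of $M$. In the orthant $(0,\infty)^n$ we take
$$M=(\partial_1\partial_2\cdots\partial_n)^{2\sigma/n}.$$
This operator preserves the property of being supported in the orthant, so no boundary term appears. On the frequencies carried by a homogeneous function, the Mellin symbol of $M$ stays in a sector of opening $2\pi\sigma(n-1)/n$. The role of the Cordes condition is played by the requirement that this sector fit into a half-plane, which reads $\sigma\leq s_n$. After some preliminaries in Section \ref{sec:homogeneous}, this is carried out in Section \ref{sec:fractional}. Testing with fractional derivatives is familiar from parabolic problems \cite{Kap}.

Part (i) comes from reversing the argument. In Section \ref{sec:matrix} we consider a family of matrices attached to the orthant. If all of them were invertible, a separation argument would produce an auxiliary multiplier. The symmetries of the orthant would allow us to take a product of powers as this multiplier, and that forces $\sigma\leq s_n$. In Section \ref{sec:regularized} we turn a singular matrix of the family into an elliptic system with a singular solution. Section \ref{sec:proof} completes the proofs.

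From Section \ref{sec:homogeneous} on, functions are complex valued and $A$ is a Hermitian, positive definite map of $\CC^{N\times n}$. Nothing is lost, since a real system can be complexified, and a Hermitian system is a real symmetric, positive definite system with $2N$ components. We write $B_r$ for the ball of radius $r$ centered at the origin, $Q=Q_n:=(0,\infty)^n$, $\one:=(1,\ldots,1)$ and $V:=\one^\perp\subset\Rn$. The Fourier transform $\hat v$ is unitary. Functions in $W^{1,2}_0$ are extended by zero.

\section{A differential identity}\label{sec:identity}

This section shows what the auxiliary operator $-\Delta$ gives. It is the model for Section \ref{sec:fractional}, and for $N=1$ the computation is classical. Write the $i$th column of $ADu$ as $\sum_jA_{ij}u_{x_j}$, where $A_{ij}=A_{ji}^\intercal\in\R^{N\times N}$.

\begin{proposition}\label{prop:classical}
Suppose that $\la AP,P\ra\geq\gamma|P|^2$ for all $P$, with $\gamma>0$, and that every block $A_{ij}$ is symmetric. Then $\gamma\|D^2u\|_{L^2(\Om)}\leq\sqrt n\|f\|_{L^2(\Om)}$ in every bounded convex domain $\Om$.
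\end{proposition}

\begin{proof}
By approximation from the inside we may assume that $\Om$, $f$ and $u$ are smooth. We apply the identity
$$\diverg\big((DX-\tr(DX)I)Y\big)=\la DX,DY^\intercal\ra-\tr(DX)\tr(DY)$$
from \cite[Section 3]{HS} to corresponding rows $X$ of $ADu$ and $Y$ of $Du$, sum over the rows, and integrate.

Let $\nu$ be the outer normal, $g:=\partial_\nu u$, and let $\delta_i$ be the tangential derivatives. The matrices $\kappa_{ij}:=\delta_i\nu_j$ and $q_{ij}:=\la A_{ij}g,g\ra$ are positive semidefinite. Since $Du=g\otimes\nu$ on $\partial\Om$ and the blocks are symmetric, the boundary integrand is
$$-\sum_{i,j}\la g,\delta_i(A_{ij}g\nu_j)\ra=-\frac12\la q,\kappa\ra-\frac12\sum_{i,j}\delta_i(q_{ij}\nu_j).$$
The divergence theorem on $\partial\Om$ now gives
$$\sum_k\int_\Om\la ADu_{x_k},Du_{x_k}\ra\,dx+\frac12\int_{\partial\Om}\big(\la q,\kappa\ra+\tr(\kappa)\la q\nu,\nu\ra\big)=-\int_\Om\la f,\Delta u\ra\,dx.$$
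The boundary integral is nonnegative and $|\Delta u|\leq\sqrt n|D^2u|$.
\end{proof}

\begin{remark}
Replacing each block by its symmetric part does not change $L$, but it may destroy the positivity of $A$. By Theorem \ref{thm:main}, the additional hypothesis of Proposition \ref{prop:classical} cannot be dropped.
\end{remark}

\section{Homogeneous solutions}\label{sec:homogeneous}

By a \emph{cone} we mean an open convex polyhedral cone $K\subset\Rn$, $n\geq2$, with vertex at the origin, whose closure contains no line.

\begin{definition}
A number $\lambda\in\CC$ with $\re\lambda>0$ is an \emph{exponent} of $(A,K)$ if there is a nonzero function $u$, homogeneous of degree $\lambda+1-\frac n2$, such that $u\in W^{1,2}(K\cap B_1)$, $Lu=0$ in $K$ and $u=0$ on $\partial K$.
\end{definition}

Let $\mathcal H$ be the Hilbert space of all $u\in W^{1,2}(K\cap B_1)$ with $Lu=0$ in $K\cap B_1$ and $u=0$ on $\partial K\cap B_1$, normed by $\|Du\|_{L^2}$. For $0<r\leq1$ put $S_ru(x):=r^{n/2-1}u(rx)$, so that
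\begin{equation}\label{eq:Snorm}
\|S_ru\|_{\mathcal H}=\|Du\|_{L^2(K\cap B_r)}.
\end{equation}
The next lemma is all that we need from Kondratiev's theory.

\begin{lemma}\label{lem:dilation}
The operator $S:=S_{1/2}$ is compact on $\mathcal H$. Its nonzero eigenvalues are the numbers $2^{-\lambda}$, where $\lambda$ is an exponent of $(A,K)$.
\end{lemma}

\begin{proof}
Caccioppoli's inequality gives $\|Su\|_{\mathcal H}\leq C\|u\|_{L^2(K\cap B_1)}$, so $S$ is compact by Rellich's theorem. Every exponent clearly yields an eigenvalue. Conversely, the eigenspace of a nonzero eigenvalue is finite dimensional and invariant under the continuous semigroup $(S_r)$. An eigenvector of the generator on this space satisfies $S_ru=r^\lambda u$, and so extends to a homogeneous solution. Finally $\re\lambda>0$, because \eqref{eq:Snorm} tends to zero with $r$.
\end{proof}

\section{A fractional Cordes inequality}\label{sec:fractional}

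In this section $n\geq2$ and
\begin{equation}\label{eq:range}
0<\sigma<1,\qquad\sigma\leq s_n,\qquad\alpha:=\sigma/n.
\end{equation}
Thus $\alpha<\frac12$ and $(n-1)\alpha\leq\frac12$. For $\beta\geq0$ let
$$\|v\|_\beta^2:=\int_{\Rn}|\xi_1\cdots\xi_n|^{2\beta}|\hat v|^2d\xi.$$
The one-dimensional fractional Hardy inequality, applied in each variable, gives
\begin{equation}\label{eq:Hardy}
\big\||x_1\cdots x_n|^{-\beta}v\big\|_{L^2(\Rn)}\leq C\|v\|_\beta\quad\text{for }0\leq\beta<\tfrac12.
\end{equation}

Let $M$ be the Fourier multiplier with symbol $\prod_l(i\xi_l)^{2\alpha}$, where we use the principal branch. It is the product of the left-sided Riemann--Liouville derivatives of order $2\alpha$. Hence $M$ maps $C_0^\infty(Q)$ into $W^{1,2}_0(Q)$. We set
$$\mathcal B(v,w):=\int_{\Rn}\prod_l(i\xi_l)^{2\alpha}\la\hat v,\hat w\ra\,d\xi,\qquad
\tilde v(t):=\int_Qv(x)\prod_lx_l^{-\frac12-\alpha-it_l}dx\quad(t\in\Rn).$$
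The Mellin transform $\tilde v$ is a Fourier transform in the variables $\log x_l$. By \eqref{eq:Hardy} it is defined in $L^2$ whenever $\|v\|_\alpha<\infty$. Finally, let $m(t):=\prod_lm_1(t_l)$, where
$$m_1(t):=\frac{\Gamma(\frac12+\alpha+it)}{\Gamma(\frac12-\alpha+it)}=\frac1\pi\big|\Gamma(\tfrac12+\alpha+it)\big|^2\cos\pi(\alpha-it).$$
The argument of $m_1(t)$ is $\phi(\alpha,t)$, where
\begin{equation}\label{eq:phi}
\phi(a,t):=\arctan(\tan\pi a\,\tanh\pi t)\quad\text{for }|a|<\tfrac12,\ t\in\R.
\end{equation}

\begin{lemma}\label{lem:Mellin}
Let $v\in L^2(\Rn)$ have compact support in $\overline Q$, and let $\|v\|_\alpha<\infty$. Then
$$\int|m||\tilde v|^2dt\leq(2\pi)^n\|v\|_\alpha^2\quad\text{and}\quad\int m|\tilde v|^2dt=(2\pi)^n\mathcal B(v,v).$$
\end{lemma}

\begin{proof}
In one variable, the derivative of order $2\alpha$ of $x^{\alpha+it-1/2}$ is $m_1(t)x^{-\alpha+it-1/2}$. For $v,w\in C_0^\infty(0,\infty)$, Mellin inversion therefore gives
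$$2\pi\int(i\xi)^{2\alpha}\hat v\,\overline{\hat w}\,d\xi=\int m_1\tilde v\,\overline{\tilde w}\,dt.$$
Taking Hermitian parts, we obtain
$$2\pi\int|\xi|^{2\alpha}\hat v\,\overline{\hat w}\,d\xi=\int\frac{\re m_1}{\cos\pi\alpha}\,\tilde v\,\overline{\tilde w}\,dt.$$
Moreover, $\re m_1\geq|m_1|\cos\pi\alpha$. Tensor products of these identities prove the lemma for $v\in C_0^\infty(Q)$. A general $v$ is approximated in $\|\cdot\|_\alpha$ by translating it in the direction $\one$ and mollifying.
\end{proof}

The following lemma is the only place in this section where the bound $\sigma\leq s_n$ enters.

\begin{lemma}\label{lem:Cordes}
If $t\cdot\one\geq0$, then $\re\big(e^{-i\pi\alpha}m(t)\big)>0$.
\end{lemma}

\begin{proof}
Order the coordinates so that $t_1\geq\cdots\geq t_n$. Then $t_1+t_2\geq0$. The function $\phi(\alpha,\cdot)$ is odd and increasing, with values in $(-\pi\alpha,\pi\alpha)$. Hence $\phi(\alpha,t_1)+\phi(\alpha,t_2)\geq0$, and
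$$\Big|\sum_l\phi(\alpha,t_l)-\pi\alpha\Big|\leq(n-1)\pi\alpha\leq\frac\pi2.$$
The first inequality is strict if $n\geq3$, and the second is strict if $n=2$.
\end{proof}

\begin{lemma}\label{lem:testing}
Let $w\in W_0^{1,2}(Q)$ have bounded support, with $\|Dw\|_\alpha<\infty$ and $Lw\in L^2(Q)$. Then $v:=A^{1/2}Dw$ satisfies
$$\Big|\int m|\tilde v|^2dt\Big|\leq C\big\||x|^{1-\sigma}Lw\big\|_{L^2(Q)}\|v\|_\alpha,$$
where $C=C(n,\sigma,A)$.
\end{lemma}

\begin{proof}
For $\varphi\in C_0^\infty(Q)$ we may test with $M\varphi$. Since $M$ commutes with $A^{1/2}D$,
$$\mathcal B(A^{1/2}D\varphi,v)=\int_Q\la DM\varphi,ADw\ra\,dx=\int_Q\la M\varphi,Lw\ra\,dx.$$
Put $\beta:=(1-\sigma)/n$, so that $2\alpha+\beta=\alpha+\frac1n$. By \eqref{eq:Hardy} and the inequalities $|x_1\cdots x_n|\leq|x|^n$ and $|\xi_1\cdots\xi_n|\leq|\xi|^n$,
$$\big\||x|^{\sigma-1}M\varphi\big\|_{L^2}\leq C\|M\varphi\|_\beta=C\|\varphi\|_{\alpha+1/n}\leq C\|D\varphi\|_\alpha.$$
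Let $\varphi$ run through mollified translates of $w$, so that $\|D\varphi-Dw\|_\alpha\to0$, and apply Lemma \ref{lem:Mellin}.
\end{proof}

\begin{proposition}\label{prop:Liouville}
Assume \eqref{eq:range} and let $\lambda=\sigma+i\tau$. Let $u\in W^{1,2}(Q\cap B_1)$ be homogeneous of degree $\lambda+1-\frac n2$, with $Lu=0$ in $Q$ and $u=0$ on $\partial Q$. Suppose that for some $s\in(\sigma,1)$ we have $D(\zeta u)\in W^{s,2}(Q)$ for all $\zeta\in C_0^\infty(\Rn\setminus\{0\})$. Then $u=0$.
\end{proposition}

\begin{proof}
Conjugating $u$ and $A$ if necessary, we may assume that $\tau\geq0$. Fix $\chi\in C_0^\infty(\R)$ with $\int\chi=1$, and put
$$v_r:=A^{1/2}D\big(\chi(\log|x|-r)u\big)\quad\text{for }r\in\R.$$

The restriction of $v_0$ to $Q$ extends to a function in $W^{s,2}(\Rn)$. We have $\prod_l(1+|\xi_l|)^{s/n}\leq(1+|\xi|)^s$. Moreover, multiplication by the indicator of a half-line is bounded on $W^{s/n,2}(\R)$, since $s/n<\frac12$. Using this in each variable, we see that $\|v_0\|_\alpha$ and $\|v_0\|_{s/n}$ are finite. As $s/n>\alpha$, \eqref{eq:Hardy} and H\"older's inequality show that the integral defining $\tilde v_0$ converges absolutely. In particular, $\tilde v_0$ is continuous.

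By homogeneity, $v_r(x)=e^{r(\lambda-n/2)}v_0(e^{-r}x)$. Hence
$$\|v_r\|_\alpha=\|v_0\|_\alpha\quad\text{and}\quad\tilde v_r(t)=e^{-ir(t\cdot\one-\tau)}\tilde v_0(t).$$
For $\psi\in C_0^\infty(\R)$ let $w:=(\psi*\chi)(\log|x|)\,u$. Then $A^{1/2}Dw=\int\psi(r)v_r\,dr$. Since $Lu=0$,
$$|Lw|\leq C\big(|\psi'*\chi|+|\psi'*\chi'|\big)(\log|x|)\Big(\frac{|Du|}{|x|}+\frac{|u|}{|x|^2}\Big),$$
and so $\||x|^{1-\sigma}Lw\|_{L^2(Q)}\leq C\|\psi'\|_{L^2}$. Lemma \ref{lem:testing} yields
\begin{equation}\label{eq:psi}
\Big|\int m(t)\,|\hat\psi(t\cdot\one-\tau)|^2|\tilde v_0(t)|^2dt\Big|\leq C\|\psi'\|_{L^2}\|\psi\|_{L^1}.
\end{equation}
Since $m|\tilde v_0|^2$ is integrable, \eqref{eq:psi} extends to all Schwartz functions $\psi$.

Choose $\psi\neq0$ with $\hat\psi\in C_0^\infty(0,1)$. For $\omega\geq0$ let $h(\omega)$ be the integral of $\re(e^{-i\pi\alpha}m)|\tilde v_0|^2$ over the hyperplane $\{t\cdot\one=\tau+\omega\}$. By Lemma \ref{lem:Cordes} and Fatou's lemma, $h$ is nonnegative and lower semicontinuous. Applying \eqref{eq:psi} to $\psi(\cdot/R)$, we find
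$$R\int_0^1|\hat\psi(\omega)|^2h(\omega/R)\,d\omega\leq CR^{1/2}.$$
Letting $R\to\infty$ gives $h(0)=0$. By Lemma \ref{lem:Cordes} again, $\tilde v_0=0$ on $\{t\cdot\one=\tau\}$.

Thus $F:=v_0\prod_lx_l^{1/2-\lambda/n}$ is an integrable function of $y_l=\log x_l$ whose Fourier transform vanishes on $V$. Consequently its integral vanishes along almost every line parallel to $\one$. In the variable $x$ these lines are the rays from the origin, and
$$F=A^{1/2}\Big(\chi(\log|x|)Du+\chi'(\log|x|)\frac{u\otimes x}{|x|^2}\Big)\prod_lx_l^{1/2-\lambda/n}.$$
The coefficients of $\chi$ and $\chi'$ are constant on rays. As $\int\chi=1$ and $\int\chi'=0$, we conclude that $Du=0$, and so $u=0$.
\end{proof}

\section{Matrix inequalities and their failure}\label{sec:matrix}

Let $K$ be a cone. We call $\eta\in\Rn$ \emph{admissible} if $\eta\cdot x>0$ on $\overline K\setminus\{0\}$. For admissible vectors $\eta_1,\ldots,\eta_J$ we define an entire matrix function $G$ by
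\begin{equation}\label{eq:G}
G_{jk}(\lambda):=\int_{K\cap\partial B_1}(\eta_j\cdot\theta)^{-\frac n2-\lambda}(\eta_k\cdot\theta)^{-\frac n2+\lambda}\,d\theta.
\end{equation}
The entrywise product of two matrices is denoted by $\circ$. The aim of this section is the following result.

\begin{proposition}\label{prop:matrix}
Let $n\geq3$ and $s>s_n$. After replacing $K$ by its image under an invertible linear map, we can find admissible unit vectors $\eta_1,\ldots,\eta_J$ and a Hermitian, positive definite matrix $b$ such that $\det(b\circ G(\lambda))$ has an isolated zero in the strip $0<\re\lambda<s$.
\end{proposition}

We first compute $G$ for $K=Q$. Let $y^1,\ldots,y^J\in V$ and $\eta_j:=(e^{y^j_1},\ldots,e^{y^j_n})$. Suppose that $|\re\lambda|<\frac n2$. Inserting Euler's integral for both powers in \eqref{eq:G}, we get
\begin{align*}
\Gamma(\tfrac n2+\lambda)\Gamma(\tfrac n2-\lambda)G_{jk}(\lambda)
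&=\int_0^\infty z^{\frac n2-\lambda-1}\int_Qe^{-(\eta_j+z\eta_k)\cdot x}dx\,dz\\
&=\int_\R e^{-\lambda r}\prod_{l=1}^n\Big(2\cosh\frac{h_l+r}2\Big)^{-1}dr,\qquad h:=y^k-y^j.
\end{align*}
Also $G_{jj}=1/(n-1)!$. Hence $(n-1)!\,G_{jk}(\lambda)=g_\lambda(y^k-y^j)$, where $g_\lambda$ is continuous on $V$ and $g_\lambda(0)=1$. Since $nr=\sum_l(h_l+r)$, the last integral shows that $g_\lambda$ decays exponentially. In the variables $h_l+r$ its Laplace transform factorizes. Using $\int_\R e^{-\mu x}(2\cosh\frac x2)^{-1}dx=\pi/\cos\pi\mu$, we obtain
\begin{equation}\label{eq:Laplace}
\prod_{l=1}^n\cos\pi\mu_l\cdot\int_Ve^{-\mu\cdot h}g_\lambda(h)\,dh=c_\lambda
\end{equation}
for all $\mu\in\CC^n$ with $\sum_l\mu_l=\lambda$ and $|\re\mu_l|<\frac12$. Here $c_\lambda\neq0$ does not depend on $\mu$, and $c_0>0$.

The next lemma says that either some matrix $b\circ G(\lambda)$ is singular, or an inequality like that of Lemma \ref{lem:Cordes} holds. Its first step is the separation argument used for diagonal stability in \cite{BBP}. Its second step is the argument of Krein and Rutman \cite{KR} for a common eigenvector of commuting positive operators.

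\begin{lemma}\label{lem:alternative}
Let $n\geq3$ and $\lambda=\sigma+i\tau$ with $0<\sigma<1$. At least one of the following holds.
\begin{enumerate}
\item[(a)] There are distinct points $y^1,\ldots,y^J\in V$ and a Hermitian, positive semidefinite matrix $b\neq0$ such that $\sum_kb_{jk}g_\lambda(y^k-y^j)=0$ for all $j$.
\item[(b)] There are $c\in\CC$ with $|c|=1$ and $a\in[-\frac12,\frac12]^n$ with $a\cdot\one=\sigma$ such that
$$\re\frac{c}{\prod_l\cos\pi(a_l+it_l)}\geq0\quad\text{whenever }t\cdot\one=\tau\text{ and }t_1\cdots t_n\neq0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails. Write $g=g_\lambda$ and $\Lambda:=V\cap\mathbb Q^n$. Let $\mathcal C$ be the set of all $d\colon\Lambda\to\CC$ for which the Hermitian kernel
$$H_d(y,y'):=d(y)g(y'-y)+\overline{d(y')g(y-y')}$$
is positive semidefinite. This is a convex cone, closed under pointwise convergence and invariant under translations by $\Lambda$.

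\emph{Step 1: $\mathcal C\neq\{0\}$.} Let $F=\{y^1,\ldots,y^J\}\subset\Lambda$. As $b$ ranges over the positive semidefinite matrices of trace one, the vectors $(\sum_kb_{jk}g(y^k-y^j))_j$ form a compact convex subset of $\CC^J$. This set misses the origin. So there is $d^F\colon F\to\CC$ such that
$$\re\sum_{j,k}d^F(y^j)b_{jk}g(y^k-y^j)>0$$
for all these $b$. Taking $b_{jk}=\overline{z_j}z_k$, we see that $H_{d^F}$ is positive definite on $F$. In particular, $\re d^F>0$.

Choose $r_0>0$ such that $\frac12\leq|g(h)|\leq2$ for $|h|\leq r_0$. If $|y-y'|\leq r_0$ and $H_d$ is positive semidefinite on $\{y,y'\}$, then
$$\tfrac12|d(y)|-2|d(y')|\leq|H_d(y,y')|\leq2|d(y)|^{1/2}|d(y')|^{1/2}.$$
Hence $|d(y)|\leq25|d(y')|$. Chaining along segments, we obtain a constant $C_1$ such that
\begin{equation}\label{eq:Harnack}
|d(y)|\leq C_1^{1+|y-y'|}|d(y')|\quad\text{for all }d\in\mathcal C\text{ and }y,y'\in\Lambda.
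\end{equation}
For fixed $y$ and $y'$, the same bound holds for $d^F$ once $F$ contains the chain. Exhaust $\Lambda$ by finite sets $F\ni0$ and normalize $|d^F(0)|=1$. A subsequence converges pointwise to a nonzero element of $\mathcal C$.

\emph{Step 2: $\mathcal C$ contains an exponential.} We look for $d\in\mathcal C\setminus\{0\}$ such that
\begin{equation}\label{eq:eigen}
d(y+h)=\chi(h)d(y)\quad\text{for all }y,h\in\Lambda,\text{ with }\chi(h)>0.
\end{equation}

Suppose first that some $d\in\mathcal C\setminus\{0\}$ is purely imaginary. By \eqref{eq:Harnack} it has no zeros. The kernel $H_d$ has zero diagonal, so it vanishes identically. Therefore $d(y+h)/d(y)=g(h)/\overline{g(-h)}$ for $|h|\leq r_0$. It follows that for every $h\in\Lambda$ the quotient $d(y+h)/d(y)$ is a real number $\chi(h)$ independent of $y$. It is positive because $\chi(h)=\chi(h/2)^2$.

Otherwise, choose weights $w(y)>0$ with $\sum_{y\in\Lambda}w(y)C_1^{|y|}<\infty$, and put $\ell(d):=\sum_yw(y)\re d(y)$. By \eqref{eq:Harnack}, $\ell$ is continuous on $\mathcal C$ and the set $\{d\in\mathcal C:|d(0)|=1\}$ is compact. As $\ell$ is positive on this set, $\mathcal C\cap\{\ell=1\}$ is compact and convex.

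Let $T$ be a translation, and let $\mathcal C'\neq\{0\}$ be a closed, convex, translation invariant subcone of $\mathcal C$. By the Schauder--Tychonoff theorem, the map $d\mapsto Td/\ell(Td)$ has a fixed point in $\mathcal C'\cap\{\ell=1\}$. So for some $\chi>0$ the cone $\{d\in\mathcal C':Td=\chi d\}$ is nonzero. It is again closed and convex, and it is translation invariant because translations commute. Apply this successively to the countably many translations, and intersect the resulting nested compact subsets of $\{\ell=1\}$. This gives \eqref{eq:eigen}.

In both cases $\log\chi$ is $\mathbb Q$-linear on $\Lambda$. Hence $d(y)=d(0)e^{2a\cdot y}$ for some $a\in\Rn$. We may assume that $|d(0)|=1$ and, after adding a multiple of $\one$ to $a$, that $a\cdot\one=\sigma$.

\emph{Step 3: Fourier transform.} Put $q(h):=d(0)e^{-a\cdot h}g(h)$. Then
$$e^{-a\cdot(y+y')}H_d(y,y')=q(y'-y)+\overline{q(y-y')}.$$
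By continuity, $q(h)+\overline{q(-h)}$ is a positive definite function on $V$, and so it is bounded. The product $|q(h)q(-h)|=|g(h)g(-h)|$ is bounded as well. Hence $q$ is bounded.

For $0<\epsilon\leq1$ let $a^\epsilon:=(1-\epsilon)a+\epsilon\frac\sigma n\one$. The function $|e^{-a^\epsilon\cdot h}g|=|q|^{1-\epsilon}|g|^\epsilon$ decays exponentially on $V$. By analytic continuation from $\epsilon=1$, \eqref{eq:Laplace} holds for all $\mu=a^\epsilon+it$ with $t\cdot\one=\tau$. Choosing $t_l=0$, we see that $|a_l^\epsilon|$ never equals $\frac12$. Thus $|a_l|\leq\frac12$.

As $\epsilon\to0$, the functions $d(0)e^{-a^\epsilon\cdot h}g$ converge boundedly to $q$, hence as tempered distributions. Therefore, on the set where $t_1\cdots t_n\neq0$, the transform $\hat q(t-\frac\tau n\one)$ is a nonzero constant divided by $\prod_l\cos\pi(a_l+it_l)$. Bochner's theorem gives $\re\hat q\geq0$, which is (b).
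\end{proof}

\begin{lemma}\label{lem:failure}
If $n\geq3$ and $s_n<\sigma<1$, then alternative {\rm(a)} holds for all sufficiently large $\tau$.
\end{lemma}

\begin{proof}
Otherwise (b) holds along a sequence $\tau\to\infty$, and we may assume that the corresponding $c$ and $a$ converge. We denote the limits by the same letters.

The function $\omega(z,t):=|\cos\pi(z+it)|/\cos\pi(z+it)$ is continuous for real $z$ and $t\neq0$. It tends to $e^{i\pi z}$ as $t\to\infty$, uniformly in $z$. Fix nonzero $t_1,\ldots,t_{n-1}$ and let $t_n:=\tau-t_1-\cdots-t_{n-1}$. In the limit, (b) becomes
\begin{equation}\label{eq:limit}
\re\Big(ce^{i\pi a_n}\prod_{l<n}\omega(a_l,t_l)\Big)\geq0.
\end{equation}
The same holds after any permutation of the indices. Note that $\omega(z,t)=e^{i\phi(z,t)}$ if $|z|<\frac12$, with $\phi$ as in \eqref{eq:phi}, whereas $\omega(\pm\frac12,t)$ is odd in $t$.

Suppose that $|a_l|=\frac12$ for some $l$, say $l=1$. Since $\frac12<\sigma<1$, some other coordinate, say $a_2$, satisfies $0<|a_2|<\frac12$. As $n\geq3$, both $t_1$ and $t_2$ are free in \eqref{eq:limit}. Changing the sign of $t_1$ shows that the left-hand side vanishes for all $t_2\neq0$. This is impossible, because the values of $\phi(a_2,\cdot)$ fill an interval.

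Thus $|a_l|<\frac12$ for all $l$. The values of $\sum_{l<n}\phi(a_l,t_l)$ are dense in an interval of length $2\pi\sum_{l<n}|a_l|$. By \eqref{eq:limit} this length is at most $\pi$. Summing over the $n$ choices of the omitted index, we get
$$(n-1)\sigma\leq(n-1)\sum_l|a_l|\leq\frac n2.$$
This contradicts $\sigma>s_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:matrix}]
Let first $K=Q$, and fix $s_n<\sigma<\min\{s,1\}$. Lemma \ref{lem:failure} provides $\lambda_0$ with $\re\lambda_0=\sigma$, points $y^j$ and a matrix $b$ as in (a). If $b_{jj}=0$, then the $j$th row and column of $b$ vanish, and we discard this index. The matrix $b\circ G(\lambda_0)$ annihilates $(1,\ldots,1)$, so it is singular.

By \eqref{eq:Laplace} the Fourier transform of $g_0$ is positive. Since the $y^j$ are distinct, $G(0)$ is positive definite, say $G(0)\geq\gamma I$ with $\gamma>0$. The Schur product theorem gives $b\circ G(0)\geq\gamma\,b\circ I>0$. So the entire function $\det(b\circ G)$ is not identically zero, and $\lambda_0$ is an isolated zero. By Hurwitz's theorem, an isolated zero in the strip persists when we add a small positive multiple of $I$ to $b$.

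For a general $K$ we use a projective degeneration in the manner of Benz\'ecri \cite{Ben}. Take faces $\{0\}=F_0\subset F_1\subset\cdots\subset F_n=\overline K$ with $\dim F_l=l$. Choose linear coordinates in which $e_l\in F_l\setminus F_{l-1}$. Then $Q\subset K$. Moreover, the last nonzero coordinate $x_l$ of any $x\in\overline K\setminus\{0\}$ is positive. Indeed, $x$ belongs to $\overline K\cap\operatorname{span}F_l=F_l$, and $F_l$ lies on one side of $\operatorname{span}F_{l-1}$.

Let $T_R:=\operatorname{diag}(R,R^2,\ldots,R^n)$. As $R\to\infty$, the direction of each of the finitely many edges of $T_RK$ tends to some $e_l$. So the sets $T_RK\cap\partial B_1$ contain $Q\cap\partial B_1$ and lie in arbitrarily small neighborhoods of it. The vectors $\eta_j$ found above are thus admissible for $T_RK$ when $R$ is large, and the matrices \eqref{eq:G} converge locally uniformly in $\lambda$. Hurwitz's theorem applies again.

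Finally, normalizing the $\eta_j$ multiplies $b\circ G$ from both sides by invertible diagonal matrices.
\end{proof}

\section{Regularized systems}\label{sec:regularized}

The matrix $b\circ G$ describes a degenerate problem, with one pressure for each $\eta_j$ that is constant on the hyperplanes orthogonal to $\eta_j$. We now approximate this problem by elliptic systems.

\begin{proposition}\label{prop:system}
Let $n\geq3$ and $s>s_n$, and let $K$ be a cone. There exist $N$ and a Hermitian, positive definite $A$ such that $(A,K)$ has an exponent $\lambda$ with $\re\lambda<s$.
\end{proposition}

\begin{proof}
The claim is invariant under linear changes of variables. So we may take $\eta_j$, $b$ and a zero $\lambda_0$ from Proposition \ref{prop:matrix}. We let $\lambda$ vary in a closed disc around $\lambda_0$ inside the strip $0<\re\lambda<s$.

The unknown is $u=(u^1,\ldots,u^J)$, where $u^j$ takes values in the complexification of $\eta_j^\perp$. Thus $N=J(n-1)$. Let $D_j'$ and $\Delta_j'$ be the gradient and the Laplacian along $\eta_j^\perp$. For $\epsilon>0$ define a Hermitian, positive definite $A$ by
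$$\la ADu,Du\ra:=\sum_j\big(|D_j'u^j|^2+\epsilon|\partial_{\eta_j}u^j|^2\big)+\frac1\epsilon\sum_{j,k}(b^{-1})_{jk}\diverg u^k\,\overline{\diverg u^j}.$$
The system $Lu=0$ is equivalent to
\begin{equation}\label{eq:coupled}
\Delta_j'u^j+\epsilon\,\partial_{\eta_j}^2u^j+D_j'p^j=0,\qquad\diverg u^j=\epsilon\sum_kb_{jk}p^k\qquad(j=1,\ldots,J),
\end{equation}
where the second set of equations defines the functions $p^j$.

The cross-section $K_j:=\{y\in\eta_j^\perp:\eta_j+y\in K\}$ is a bounded convex domain. Put $\kappa:=\lambda+1-\frac n2$. For $x=t(\eta_j+y)$ with $t>0$ and $y\in K_j$, we write
$$u^j(x)=t^\kappa U^j(y),\qquad p^j(x)=t^{\kappa-1}P^j(y),$$
where $U^j\in W_0^{1,2}(K_j)$ and $P^j\in L^2(K_j)$. Then \eqref{eq:coupled} becomes
\begin{equation}\label{eq:section}
\Delta U^j+\epsilon R_\lambda U^j+DP^j=0,\qquad\diverg U^j=\epsilon\,T^j_\lambda P\qquad\text{in }K_j,
\end{equation}
where
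$$R_\lambda:=(\kappa-1-y\cdot D)(\kappa-y\cdot D),\qquad T^j_\lambda P(y):=\sum_kb_{jk}\,p^k(\eta_j+y).$$
The central projections between the cross-sections are bi-Lipschitz. Hence the operators $R_\lambda\colon W_0^{1,2}(K_j)\to W^{-1,2}(K_j)$ and $T^j_\lambda\colon\prod_kL^2(K_k)\to L^2(K_j)$ are bounded, and they are holomorphic in $\lambda$.

Let $E_j$ denote the mean value over $K_j$, and let $L_0^2(K_j)$ be its kernel. Consider the map
\begin{equation}\label{eq:map}
(U,P)\mapsto\Big(\Delta U^j+\epsilon R_\lambda U^j+DP^j,\ \diverg U^j-\epsilon(1-E_j)T^j_\lambda P,\ E_jP^j\Big)_{j=1}^J
\end{equation}
from $\prod_j(W^{1,2}_0\times L^2)$ to $\prod_j(W^{-1,2}\times L^2_0\times\CC)$. For $\epsilon=0$ it is an isomorphism, by the unique solvability of the Stokes problem in bounded Lipschitz domains \cite[Chapters III and IV]{Gal}. For small $\epsilon$ it is therefore an isomorphism whose inverse is holomorphic in $\lambda$.

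Given $z\in\CC^J$, let $(U,P)$ be the preimage of $(0,0,z_j)_j$ under \eqref{eq:map}. Then $P^j=z_j+O(\epsilon|z|)$ in $L^2(K_j)$, uniformly in $\lambda$. This pair solves \eqref{eq:section} precisely when
$$\big(Z_\epsilon(\lambda)z\big)_j:=\int_{K_j}T^j_\lambda P\,dy=0\quad\text{for all }j.$$

For $\epsilon=0$ we have $p^k(x)=z_k(\eta_k\cdot x)^{\lambda-n/2}$. The substitution $\eta_j+y=\theta/(\eta_j\cdot\theta)$, with $dy=(\eta_j\cdot\theta)^{-n}d\theta$, shows that $Z_0=b\circ G$. The holomorphic matrices $Z_\epsilon$ converge uniformly to $Z_0$. By Hurwitz's theorem, for small $\epsilon>0$ there are $\lambda$ in the disc and $z\neq0$ with $Z_\epsilon(\lambda)z=0$.

The corresponding $u$ is homogeneous of degree $\kappa$, solves $Lu=0$ and vanishes on $\partial K$. It lies in $W^{1,2}(K\cap B_1)$ because $\re\lambda>0$. Since $z\neq0$, we have $p\neq0$. As $b$ is invertible, \eqref{eq:coupled} shows that $u\neq0$.
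\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(i)} and Corollary \ref{cor:main}]
We may assume that $s<1$, and that $\Om\cap B_2=K\cap B_2$ for a cone $K$. Take $A$ and $\lambda$ from Proposition \ref{prop:system}, and put $\sigma:=\re\lambda<s$. By Lemma \ref{lem:dilation} and the Fredholm alternative, there is a bounded linear functional $\ell\neq0$ on $\mathcal H$ with $\ell\circ S=2^{-\lambda}\ell$.

For $f\in L^2(\Om\setminus\overline{B_1})$, extended by zero, the solution $u_f$ of \eqref{eq:system} restricts to an element of $\mathcal H$. We claim that the bounded functional $f\mapsto\ell(u_f)$ is not zero. Pick $v\in\mathcal H$ with $\ell(v)\neq0$, and $\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$. The formula for $Sv$ defines a solution in $K\cap B_2$. Hence $\zeta Sv=u_f$ for an $f$ as above, and $\ell(u_f)=2^{-\lambda}\ell(v)\neq0$.

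By density, there is $f\in C_0^\infty(\Om\setminus\overline{B_1})$ such that $u:=u_f$ satisfies $\ell(u)\neq0$. We have $|\ell(S^ku)|=2^{-k\sigma}|\ell(u)|$ for all $k\geq0$. By \eqref{eq:Snorm} there is $c>0$ with
\begin{equation}\label{eq:lower}
\|Du\|_{L^2(\Om\cap B_r)}\geq cr^\sigma\quad\text{for }0<r\leq1.
\end{equation}
If $u$ were in $W^{1+s,2}(\Om)$, then $Du$ would be in $L^{2n/(n-2s)}(\Om)$. H\"older's inequality would bound the left-hand side of \eqref{eq:lower} by $Cr^s$, a contradiction. This proves (i), and in particular $u\notin W^{2,2}(\Om)$.

By Caccioppoli's inequality, \eqref{eq:lower} also gives $\sup_{\Om\cap B_{2r}}|u|\geq cr^{\sigma+1-n/2}$ for $r\leq\frac12$. If $n\geq4$, the power of $r$ is negative, so $u$ is unbounded. If $n=3$ and $\beta>\frac14$, we choose $s\leq\beta+\frac12$. Then the power is less than $\beta$, and since $u$ has zero boundary values, $u\notin C^{0,\beta}(\overline\Om)$.
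\end{proof}

For part (ii), let $\rho$ denote the distance to the union of the faces of codimension at least two of the domain in question.

\begin{lemma}\label{lem:weighted}
Let $\Om$ be a bounded convex polytope or the orthant, and let $0<s<1$. If $u\in W^{1,2}_0(\Om)$ vanishes outside $B_R$ and $Lu\in L^2(\Om)$, then
$$\|Du\|_{W^{s,2}(\Om)}\leq C\big(\|\rho^{-s}Du\|_{L^2(\Om)}+\|Lu\|_{L^2(\Om)}\big),$$
where $C=C(\Om,A,s,R)$.
\end{lemma}

\begin{proof}
For small $c=c(\Om)$, the ball of radius $c\rho(x)$ about $x\in\Om$ meets at most one facet. The interior and flat boundary $W^{2,2}$-estimates on such balls bound $\|\rho^{1-s}D^2u\|_{L^2}$ by the right-hand side. Let $\delta\leq\rho$ be the distance to $\partial\Om$. It remains to apply to $v=Du$ the standard inequality
$$\|v\|_{W^{s,2}(\Om)}\leq C\big(\|\delta^{1-s}Dv\|_{L^2(\Om)}+\|v\|_{L^2(\Om)}\big).$$
It holds for all $v\in W^{1,2}_{\mathrm{loc}}$ in a Lipschitz domain. In a boundary chart it follows from the trace method of interpolation applied to $t\mapsto v(\cdot+te_n)$; compare the proof of \cite[Theorem 4.1]{JK}.
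\end{proof}

\begin{proposition}\label{prop:wedge}
Let $2\leq k\leq n$ and $W:=Q_k\times\R^{n-k}$. Let $0<\sigma<1$ and $\sigma\leq s_k$. For every $A$ there exist $s\in(\sigma,1)$ and $C>0$ such that
$$\|\rho^{-s}Du\|_{L^2(W)}\leq C\|f\|_{L^2(W)}$$
whenever $u\in W_0^{1,2}(W)$ vanishes outside $B_1$ and $f:=Lu\in L^2(W)$.
\end{proposition}

\begin{proof}
We use induction on $k$. Note that $\|Du\|_{L^2}\leq C\|f\|_{L^2}$, and that the estimate persists when $s$ is decreased.

\emph{Step 1: reduction to $n=k$.} Write $x=(x',z)\in Q_k\times\R^{n-k}$. Difference quotients in $z$ give $D_zu\in W_0^{1,2}(W)$ and $\|DD_zu\|_{L^2}\leq C\|f\|_{L^2}$. By Hardy's inequality, $\|\rho^{-1}D_zu\|_{L^2}\leq C\|f\|_{L^2}$. Move the terms containing $DD_zu$ to the right-hand side of the system. For almost every $z$, the function $u(\cdot,z)\in W_0^{1,2}(Q_k)$ then solves a fixed Hermitian, positive definite system with data in $L^2(Q_k)$. The case $n=k$, squared and integrated in $z$, bounds $\rho^{-s}D_{x'}u$.

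\emph{Step 2: away from the vertex.} From now on $W=Q$. Near a nonzero point of $\overline Q$, the orthant coincides, up to the order of the coordinates, with $Q_j\times\R^{n-j}$ for some $j<k$. If $j\leq1$, then $\rho$ is locally bounded from below. If $j\geq2$, then $\sigma\leq s_k\leq s_j$, and the induction hypothesis applies to a cutoff of the solution. By a finite covering, Poincar\'e's inequality and scaling, there is $s'\in(\sigma,1)$ such that
\begin{equation}\label{eq:annulus}
\|\rho^{-s}Dv\|_{L^2(Q\cap B_{2r}\setminus B_r)}\leq Cr^{-s}\big(\|Dv\|_{L^2(Q\cap B_{4r})}+r\|Lv\|_{L^2(Q\cap B_{4r})}\big)
\end{equation}
for all $0<s\leq s'$, all $r>0$ and all $v\in W^{1,2}(Q\cap B_{4r})$ that vanish on $\partial Q$. For $k=2$ no induction hypothesis is used.

\emph{Step 3: at the vertex.} By \eqref{eq:annulus}, Hardy's inequality and Lemma \ref{lem:weighted}, every homogeneous solution has the regularity required in Proposition \ref{prop:Liouville}, with $s'$ in place of $s$. Hence $(A,Q)$ has no exponent with $\re\lambda\leq\sigma$. By Lemma \ref{lem:dilation}, the spectral radius of $S$ is less than $2^{-\sigma}$. So there is $\gamma\in(\sigma,1)$ with $\|S_r\|\leq Cr^\gamma$ for $0<r\leq1$.

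Compare $u$ in $Q\cap B_R$ with the solution of $Lv=0$ that has the same boundary values. For $\Phi(r):=\|Du\|_{L^2(Q\cap B_r)}$ this gives
$$\Phi(r)\leq C(r/R)^\gamma\Phi(R)+CR\|f\|_{L^2}\quad\text{for }0<r\leq R\leq1.$$
Fix $\gamma'\in(\sigma,\gamma)$. The usual iteration \cite[Chapter III, Lemma 2.1]{Gia} yields $\Phi(r)\leq Cr^{\gamma'}\|f\|_{L^2}$. Choose $\sigma<s<\min\{s',\gamma'\}$. For $v=u$ and $r\leq1$, the right-hand side of \eqref{eq:annulus} is at most $Cr^{\gamma'-s}\|f\|_{L^2}$. Summing over dyadic $r$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,{\rm(ii)}]
Near each point of $\overline\Om$, a simple polytope is affinely equivalent to $Q_k\times\R^{n-k}$ for some $0\leq k\leq n$. Affine changes of variables preserve our class of systems. Since $n\geq3$, we have $s_n<1$, and $s_n\leq s_k$ for $2\leq k\leq n$.

Take a finite partition of unity subordinate to these neighborhoods. Apply Proposition \ref{prop:wedge} with $\sigma=s_n$ to the pieces of $u$ with $k\geq2$. On the other pieces $\rho$ is bounded from below. Together with the energy estimate, this gives some $s\in(s_n,1)$ such that $\|\rho^{-s}Du\|_{L^2(\Om)}\leq C\|f\|_{L^2(\Om)}$. Lemma \ref{lem:weighted} completes the proof.
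\end{proof}

\end{document}
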